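\documentclass[a4paper,11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{lem}[The]{Lemma}
\newtheorem{prop}[The]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cmp}{\mathsf{c}}
\newcommand{\dd}{\bar d}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\defeq}{\stackrel{\mathrm{def.}}{=}}

\title{\normalsize\textbf{A SHORT PROOF OF THE ARM EXPONENT FOR\\ THE GAUSSIAN FREE FIELD ON METRIC GRAPHS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the Gaussian free field on the metric graph of a weighted graph whose balls have volume of order $R^\alpha$ and whose Green's function decays with exponent $\nu$. Drewitz, Pr\'evost and Rodriguez proved that for $1\le\nu\le\frac\alpha2$ the critical one-arm probability is of order $R^{-\nu/2}$, up to explicit logarithmic factors. We give a short proof of their theorem, with no correction when $\nu<\frac\alpha2$ and a factor $\sqrt{\log R}$ when $\nu=\frac\alpha2$. It combines one application of the Markov property of the field with optional stopping for an independent random walk, and does not use loop soups, capacities or entropy. Changing a single Gaussian estimate gives bounds up to constants for all $\nu<\frac{2\alpha}3$.
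\end{abstract}

\section{Introduction}\label{sec:intro}

The probability that a critical cluster extends to distance $R$ is a basic quantity in any percolation model, but between the planar and the mean-field regimes its order is rarely known. The excursion sets of the Gaussian free field on a metric graph, introduced by Lupu \cite{Lupu}, are an exception. Their one-arm exponent in intermediate dimensions was determined for a large class of graphs by Drewitz, Pr\'evost and Rodriguez \cite{DPRarm}. The purpose of this article is to derive that result directly from the Markov property of the field.

We work in the setting of \cite{DPRarm}. Let $\mathcal G=(G,\lambda)$ be a connected, locally finite, transient weighted graph, and let $d$ be a metric on $G$, with closed balls $B(x,r)$. Put $\lambda_x=\sum_y\lambda_{x,y}$ and $\lambda(A)=\sum_{x\in A}\lambda_x$. Under $P_x$, the walk $(Z_n)_{n\ge0}$ starts at $x$ and jumps from $y$ to $z$ with probability $\lambda_{y,z}/\lambda_y$. Its Green's function is $g(x,y)=\lambda_y^{-1}\sum_{n\geq0}P_x(Z_n=y)$. We assume that, for some exponents $0<\nu<\alpha$ and constants $c,C\in(0,\infty)$,
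\begin{align}
&\lambda_{x,y}/\lambda_x\ge c\quad\text{for all neighbors }x\sim y,\tag{$p_0$}\label{p0}\\
&cr^\alpha\le\lambda(B(x,r))\le Cr^\alpha\quad\text{for all }x\in G,\ r\ge1,\tag{$V_\alpha$}\label{V}\\
&c\le g(x,x)\le C,\quad c\,d(x,y)^{-\nu}\le g(x,y)\le C\,d(x,y)^{-\nu}\quad\text{for all }x\ne y.\tag{$G_\nu$}\label{G}
\end{align}
The lattice $\Z^\alpha$, $\alpha\ge3$, is an example, with $\nu=\alpha-2$. Fractal and other examples can be found in \cite{DPRgeom}.

Under $\P$, let $\varphi$ be the centered Gaussian field on $G$ with covariance $g$. Given $\varphi$, declare the edges $\{x,y\}$ open independently, with probabilities
\begin{equation}\label{eq:bond}
1-\exp\{-2\lambda_{x,y}(\varphi_x)_+(\varphi_y)_+\},
\end{equation}
where $a_+=\max\{a,0\}$. This is the critical member of a family of bond percolation models, see \cite{Lupu,DPRcap}. We write $x\leftrightarrow A$ if an open path joins $x$ to $A\subset G$, and study
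\[
\theta(x,R)\defeq\P\big(x\leftrightarrow B(x,R)^\cmp\big).
\]

The lower bound $\theta(x,R)\ge cR^{-\nu/2}$ was obtained in \cite{DW} for lattices and in \cite{DPRexp} in general. The latter article also has a matching upper bound when $\nu<1$. For $1\le\nu\le\frac\alpha2$, Theorem~1.1 of \cite{DPRarm} states that $\theta(x,R)\le Cq(R)R^{-\nu/2}$ for all $x\in G$ and $R\ge3$, where
\begin{equation}\label{eq:q}
q(R)=\begin{cases}
\log\log R&\text{if }\nu=1,\\
(\log R)^{\frac{\nu-1}2}(\log\log R)^\nu&\text{if }1<\nu<\frac\alpha2,\\
(\log R)^\nu(\log\log R)^\nu&\text{if }\nu=\frac\alpha2,
\end{cases}
\end{equation}
and consequently that the one-arm exponent is $\frac\nu2$. The proof passes to a loop soup, shows that a long cluster must meet many big loops, and then uses the law of the cluster capacity. A refinement of this method in \cite{DPRlow} removes the factor $q$ when $\nu<\frac\alpha2$. Cai and Ding \cite{CDlow} proved bounds up to constants on $\Z^3$, $\Z^4$ and $\Z^5$, by a multi-scale analysis of the negative clusters attached to the boundary of a ball.

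Two recent articles adapt the entropy method of \cite{DM} to compare the loop soup with a massive one. Gao \cite{Gao} obtains in this way the order of $\theta$ on every lattice $\Z^\alpha$, $\alpha\geq3$, with a shorter variant of the argument for $\Z^3$. Rodriguez, Shi and Zhang \cite{RSZ} treat general graphs in the regime $\nu\ge\frac{2\alpha}3$.

Our main result is the following. Let $b=1$ if $\nu=\frac\alpha2$, and $b=0$ otherwise.

\begin{The}\label{T:main}
If $0<\nu\le\frac\alpha2$, then for all $x\in G$ and $R\ge3$,
\begin{equation}\label{eq:main}
cR^{-\frac\nu2}\le\theta(x,R)\le C(\log R)^{\frac b2}R^{-\frac\nu2}.
\end{equation}
In particular, $-\log\theta(x,R)/\log R\to\frac\nu2$ as $R\to\infty$.
\end{The}

Since $(\log R)^{b/2}\le Cq(R)$ in each case of \eqref{eq:q}, this contains \cite[Theorem~1.1]{DPRarm}. It also contains the up-to-constants bound of \cite{DPRlow}. The near-critical two-point estimates of \cite{DPRarm} are not considered here.

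A modification of one step gives a second result, which is not needed for the first.

\begin{The}\label{T:ext}
If $0<\nu<\frac{2\alpha}3$, then $cR^{-\frac\nu2}\le\theta(x,R)\le CR^{-\frac\nu2}$ for all $x\in G$ and $R\ge3$.
\end{The}

On lattices this is the result of \cite{CDlow} mentioned above. For general graphs with $\frac\alpha2\le\nu<\frac{2\alpha}3$ it appears to be new. The endpoint cannot be included, because on $\Z^6$ the one-arm probability has order $R^{-2}\sqrt{\log R}$ by \cite{Gao}.

Let us explain the proof of the upper bound. Reveal the negative clusters attached to the boundary of a ball, and let $F$ be the conditional mean of $\varphi$. Then $F_+$ is subharmonic, and $\E[F_+(x)]$ bounds the one-arm probability up to a constant. Now run an independent random walk from $x$ until it reaches $\{F\le0\}$. Before that time $F_+$ agrees with $F$. Hence, apart from a term accounting for an early exit of the walk, $F_+(x)$ is at most the expectation of $t^{-1}\sum_nF(Z_n)$, the sum being stopped at that time or after $t$ steps. The point is that this sum involves $F$ rather than $F_+$. By Jensen's inequality we may replace $F$ by $\varphi$, provided we optimize over the stopping time. The clusters have then disappeared, and what remains is the largest partial sum of a centered Gaussian sequence. Its variance is governed by $\sum_z g(y,z)^2$, which is where the condition $\nu\le\frac\alpha2$ comes from.

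Several ingredients are borrowed. Conditioning on the negative clusters of the boundary, and weighting the one-arm event by the value of the field, are ideas of Cai and Ding \cite{CDlow}, building on \cite{LW,DW}. Recursions of the form ``contraction plus error'', with a contraction supplied by the random walk, also drive the proofs in \cite{Gao,RSZ}. There the error is the entropy cost of adding a mass, together with a contribution of large loops in \cite{Gao}. What is new here is the averaging over time in Proposition~\ref{P:key}, which yields such a recursion without perturbing the model.

Section~\ref{sec:pre} collects standard facts about the walk and the field. Section~\ref{sec:neg} constructs $F$ and, for completeness, derives the known lower bound. Theorem~\ref{T:main} is proved in Section~\ref{sec:arm} and Theorem~\ref{T:ext} in Section~\ref{sec:ext}. Constants $c,C\in(0,\infty)$ depend only on $\alpha$, $\nu$ and the constants in \eqref{p0}, \eqref{V} and \eqref{G}. They may change from line to line unless they are numbered. We set $\beta=\alpha-\nu$.

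\section{Preliminaries}\label{sec:pre}

For finite $B\subset G$, let $\partial B$ be the set of vertices outside $B$ with a neighbor in $B$, and let $T_B=\inf\{n\ge0:Z_n\notin B\}$. A function $f$ on $B\cup\partial B$ is subharmonic in $B$ if $f(y)\le E_y[f(Z_1)]$ for all $y\in B$. Write $\dd(x,y)=d(x,y)\vee1$.

One has $1/g(x,x)\le\lambda_x\le\lambda(B(x,1))$ and $g(y,y)\lambda_{x,y}/\lambda_x\le g(x,y)\le g(y,y)$. Our assumptions therefore give, for some $C_1\geq 2$ and all $x,y\in G$,
\begin{equation}\label{eq:basic}
c\le\lambda_x\le C,\qquad c\,\dd(x,y)^{-\nu}\le g(x,y)\le C\,\dd(x,y)^{-\nu},\qquad d(x,y)\le C_1\text{ if }x\sim y.
\end{equation}
In particular, balls are finite. Summing over dyadic shells around $y$ and using \eqref{V}, we get for $r\ge2$ and $y\in B(x,2r)$, with $C$ depending also on $s$,
\begin{equation}\label{eq:sum}
\sum_{z\in B(x,r)}\dd(y,z)^{-s}\le\begin{cases}Cr^{\alpha-s}&\text{if }0<s<\alpha,\\ C\log r&\text{if }s=\alpha.\end{cases}
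\end{equation}
The next estimate is classical, cf.\ \cite{GT}.

\begin{lem}\label{L:exit}
There are $c_1\in(0,1)$ and $C_2\ge C_1$ such that, for all $x\in G$ and $r\ge C_2$, some integer $t\ge cr^\beta$ satisfies $P_x(T_{B(x,r)}<t)\le1-c_1$.
\end{lem}

\begin{proof}
Let $B=B(x,r)$ and $T=T_B$. For $y\in B$ we have $E_y[T]\le\sum_{z\in B}g(y,z)\lambda_z\le Cr^\beta$ by \eqref{eq:sum}. If $\varepsilon\le\frac12$ is a small enough constant and $\varepsilon r\geq 1$, then under $P_x$ the mean number of visits to $z\in B(x,\varepsilon r)$ before time $T$ is
\[
\lambda_z\big(g(x,z)-E_x[g(Z_T,z)]\big)\ge\lambda_z\big(c(\varepsilon r)^{-\nu}-C(r/2)^{-\nu}\big)\ge\lambda_zr^{-\nu}.
\]
Summing over $z$ gives $E_x[T]\ge cr^\beta$. Let $t=\lfloor\frac12E_x[T]\rfloor+1$. By the Markov property at time $t-1$, we have $E_x[T]\le\frac12E_x[T]+Cr^\beta P_x(T\ge t)$, and the claim follows.
\end{proof}

We turn to the field. The metric graph $\widetilde{\mathcal G}$ is obtained by replacing each edge $\{x,y\}$ by a cable of length $1/(2\lambda_{x,y})$. The field $\varphi$ extends to a continuous centered Gaussian field on $\widetilde{\mathcal G}$. The edges whose cables lie in $\{\varphi\ge0\}$ have the conditional law \eqref{eq:bond} given $(\varphi_x)_{x\in G}$, see \cite{Lupu}. From now on, $x\leftrightarrow A$ thus means that a path in $\{\varphi\ge0\}\subset\widetilde{\mathcal G}$ joins $x$ to $A$. We use the following three standard results.

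\medskip\noindent
\emph{Strong Markov property} (\cite{Lupu}, \cite[Section~2]{DPRcap}). Let $\mathcal K\subset\widetilde{\mathcal G}$ be a random compact set with finitely many components, such that $\{\mathcal K\subset O\}\in\sigma(\varphi_z,z\in O)$ for every open set $O$. Then $\mathcal K$ and $\varphi|_{\mathcal K}$ are measurable with respect to a $\sigma$-algebra $\mathcal F$, conditionally on which $\varphi$ is Gaussian, with mean the harmonic extension of $\varphi|_{\mathcal K}$. The value of this extension at $z$ is the average of $\varphi$ at the point where Brownian motion on $\widetilde{\mathcal G}$ started at $z$ first hits $\mathcal K$ (counted as zero if it never does). The extension is continuous. Outside $\mathcal K$ it is affine along cables, and its outgoing slopes at each vertex sum to zero.

\medskip\noindent
\emph{Pitt's inequality} \cite{Pitt}. Increasing square-integrable functions of a Gaussian vector with nonnegative covariances are nonnegatively correlated.

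\medskip\noindent
\emph{Sudakov--Fernique inequality} \cite[Theorem~2.2.3]{AT}. If $Y,Y'$ are centered Gaussian vectors with $\E[(Y_i-Y_j)^2]\le\E[(Y'_i-Y'_j)^2]$ for all $i,j$, then $\E[\max_iY_i]\le\E[\max_iY'_i]$.

\medskip
For finite $D\subset G$ and $x\in G$, define
\[
u_D(x)\defeq\E\big[(\varphi_x)_+1\{x\leftrightarrow D^\cmp\}\big].
\]
This quantity is at most $C$, and it decreases when $D$ grows. By \eqref{eq:bond}, the conditional probability of $\{x\leftrightarrow D^\cmp\}$ given the field on $G$ is an increasing function of finitely many coordinates. Since $\E[(\varphi_x)_+]\ge c$, Pitt's inequality gives
\begin{equation}\label{eq:FKG}
\P(x\leftrightarrow D^\cmp)\le Cu_D(x).
\end{equation}

\section{Negative clusters}\label{sec:neg}

Fix a finite nonempty set $D\subset G$, and let $\widetilde D$ be the union of the closed cables with at least one endpoint in $D$. Let $\mathcal N$ be the union of the components of $\{z\in\widetilde D:\varphi_z\le0\}$ that meet $\partial D$. The strong Markov property applies to $\mathcal K=\mathcal N\cup\partial D$. With $\mathcal F$ the corresponding $\sigma$-algebra, set
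\[
F(z)\defeq\E[\varphi_z\,|\,\mathcal F],\quad z\in\widetilde D.
\]
A point of $\mathcal K$ at which $\varphi<0$ has a neighborhood in $\widetilde D$ contained in $\mathcal N$. The boundary values seen from $\widetilde D\setminus\mathcal K$ are therefore nonnegative, and $F\geq0$ on this set. As $\varphi>0$ on $\partial D\setminus\mathcal N$, we obtain
\begin{equation}\label{eq:signF}
F=\varphi\le0\ \text{ on }\mathcal N,\qquad F\ge0\ \text{ on }\widetilde D\setminus\mathcal N.
\end{equation}

\begin{lem}\label{L:F}
Almost surely, $F_+$ is subharmonic in $D$. Moreover, $\E[F_+(y)]=u_D(y)$ for all $y\in D\cup\partial D$.
\end{lem}

\begin{proof}
Let $y\in D$. The subharmonic inequality at $y$ is trivial if $F(y)\le0$. If $F(y)>0$, then $y\notin\mathcal K$, so the outgoing slopes of $F_+$ at $y$ sum to zero. The cable from $y$ to a neighbor $z$ meets $\mathcal K$ in an interval ending at $z$, or not at all. Along this cable, $F_+$ is either affine, or affine until it reaches zero and zero afterwards. In both cases it is convex, so its slope at $y$ is at most $2\lambda_{y,z}(F_+(z)-F_+(y))$. Summing over $z$ proves the first claim.

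For the second, $\E[F(y)]=\E[\varphi_y]=0$. Hence, by \eqref{eq:signF} and the symmetry $\varphi\mapsto-\varphi$,
\[
\E[F_+(y)]=\E\big[(-F(y))_+\big]=\E\big[-\varphi_y1\{y\in\mathcal N\}\big]=u_D(y).\qedhere
\]
\end{proof}

The same conditioning gives the lower bound of \cite{DW,DPRexp}, by a sign argument like the one behind Lupu's two-point formula \cite{Lupu}.

\begin{lem}\label{L:lower}
For all $x\in G$ and $R\ge1$, one has $\theta(x,R)\ge cR^{-\nu/2}$.
\end{lem}

\begin{proof}
Take $D=B(x,R)$. By \eqref{eq:signF} and since $\varphi_x$ is conditionally Gaussian, $\E[\sign\varphi_x\,|\,\mathcal F]\ge-1\{x\in\mathcal N\}$. The variable $h=\E[\varphi_x\,|\,\varphi|_{\partial D}]=E_x[\varphi_{Z_{T_D}}]$ is $\mathcal F$-measurable, and $\E[h^2]=\E[h\varphi_x]=E_x[g(Z_{T_D},x)]\ge cR^{-\nu}$ by \eqref{eq:basic}. So the correlation $\rho$ of the centered Gaussian pair $(h,\varphi_x)$ is at least $cR^{-\nu/2}$, and
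\[
\theta(x,R)=\P(x\in\mathcal N)\ge-\E\big[\sign(\varphi_x)1\{h<0\}\big]=\tfrac1\pi\arcsin\rho\ge cR^{-\nu/2}.\qedhere
\]
\end{proof}

\section{Critical one-arm probability}\label{sec:arm}

For a finite set $B\subset G$, a point $x\in B$ and $f:B\to\R$, define
\[
\Gamma_{x,B}(f)\defeq\sup_{\tau\le T_B}E_x\Big[\sum_{0\le n<\tau}f(Z_n)\Big],
\]
where $\tau$ ranges over stopping times of the walk. This is finite because $E_x[T_B]<\infty$. As a supremum of linear functions, it is convex in $f$. The upper bound rests on the following inequality.

\begin{prop}\label{P:key}
For all finite $B\subset D\subset G$, all $x\in B$ and all integers $t\ge1$,
\begin{equation}\label{eq:key}
u_D(x)\le E_x\big[u_D(Z_{T_B})1\{T_B<t\}\big]+\frac1t\,\E\big[\Gamma_{x,B}(\varphi)\big].
\end{equation}
\end{prop}

The last term no longer refers to percolation, and is easily estimated.

\begin{lem}\label{L:Gamma}
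If $\nu\le\frac\alpha2$, then for $B=B(x,r)$ with $x\in G$ and $r\ge2$,
\begin{equation}\label{eq:Gamma}
\E\big[\Gamma_{x,B}(\varphi)\big]\le Cr^{\beta-\frac\nu2}(\log r)^{\frac b2}.
\end{equation}
\end{lem}

We deduce the theorem first and prove these two statements afterwards.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $U(R)=\sup_{x\in G}u_{B(x,R)}(x)$. In view of Lemma~\ref{L:lower} and \eqref{eq:FKG}, it suffices to bound $U$ from above. With $c_1$ as in Lemma~\ref{L:exit}, fix $\delta\in(0,\frac14)$ so small that
\[
\kappa\defeq(1-c_1)(1-2\delta)^{-\nu/2}<1.
\]
For $s\ge C_2/\delta$, apply \eqref{eq:key} with $D=B(x,s)$, $B=B(x,\delta s)$ and the integer $t\geq c(\delta s)^\beta$ given by Lemma~\ref{L:exit}. Any $y\in\partial B$ lies in $B(x,2\delta s)$ by \eqref{eq:basic}. Hence $B(y,(1-2\delta)s)\subset D$, and $u_D(y)\le U((1-2\delta)s)$. Together with \eqref{eq:Gamma}, this gives
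\begin{equation}\label{eq:rec}
U(s)\le(1-c_1)\,U\big((1-2\delta)s\big)+Cs^{-\frac\nu2}(\log s)^{\frac b2}.
\end{equation}
Now let $R\ge3$ and $M=\sup_{1\le s\le R}s^{\nu/2}U(s)$, which is finite. Using \eqref{eq:rec} for $s\ge C_2/\delta$ and $U(s)\le C$ for smaller $s$, we find $M\le\kappa M+C(\log R)^{b/2}$. Therefore $M\le C(\log R)^{b/2}$, which proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:key}]
Fix a realization of the function $F$ of Section~\ref{sec:neg}, and let
\[
T=T_B,\qquad\sigma=T\wedge\inf\{n\ge0:F(Z_n)\le0\}.
\]
By Lemma~\ref{L:F}, the process $(F_+(Z_{n\wedge\sigma}))_{n\ge0}$ is a submartingale under $P_x$. Moreover, $F_+(Z_n)=F(Z_n)$ for $n<\sigma$, and $F_+(Z_\sigma)=0$ unless $\sigma=T$. Thus, for $0\le n<t$,
\[
F_+(x)\le E_x\big[F_+(Z_{n\wedge\sigma})\big]\le E_x\big[F_+(Z_T)1\{T<t\}\big]+E_x\big[F(Z_n)1\{n<\sigma\}\big].
\]
Average over these $t$ values of $n$. Since $\sigma\wedge t$ is a stopping time not exceeding $T$, we get
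\[
F_+(x)\le E_x\big[F_+(Z_T)1\{T<t\}\big]+\frac1t\,\Gamma_{x,B}(F).
\]
Now take expectations under $\P$. Lemma~\ref{L:F} turns $F_+$ into $u_D$. As $F=\E[\varphi\,|\,\mathcal F]$ and $\Gamma_{x,B}$ is convex, Jensen's inequality gives $\E[\Gamma_{x,B}(F)]\le\E[\Gamma_{x,B}(\varphi)]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:Gamma}]
Let $T=T_B$ and $S_k=\sum_{0\le n<k}\varphi_{Z_n}$, so that $\Gamma_{x,B}(\varphi)\le E_x[\max_{k\le T}S_k]$. For a fixed trajectory of the walk, $(S_k)_{k\le T}$ is a centered Gaussian vector under $\P$, with variances $v_k=\sum_{m,n<k}g(Z_m,Z_n)$. Since $g\ge0$, we have $\E[(S_k-S_j)^2]\le v_k-v_j$ for $j\le k$. The Sudakov--Fernique inequality therefore compares $(S_k)$ with $(W_{v_k})$, where $W$ is a standard Brownian motion, and yields
\[
\E\Big[\max_{k\le T}S_k\Big]\le\E\Big[\sup_{v\le v_T}W_v\Big]\le\sqrt{v_T}.
\]
(This is a Gaussian case of the maximal inequality of \cite{NW}.) By Fubini's theorem and the Cauchy--Schwarz inequality, $\E[\Gamma_{x,B}(\varphi)]\le E_x[v_T]^{1/2}$. Finally, by the Markov property of the walk at time $m$, and by \eqref{eq:sum} with $s=\nu$ and $s=2\nu\le\alpha$,
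\begin{align*}
E_x[v_T]&\le2E_x\Big[\sum_{0\le m\le n<T}g(Z_m,Z_n)\Big]\le2\sum_{y\in B}g(x,y)\lambda_y\sum_{z\in B}g(y,z)^2\lambda_z\\
&\le Cr^{\alpha-\nu}\,r^{\alpha-2\nu}(\log r)^b=Cr^{2\beta-\nu}(\log r)^b.\qedhere
\end{align*}
\end{proof}

\section{Bounds up to constants below the critical dimension}\label{sec:ext}

The proof of Lemma~\ref{L:Gamma} allows the stopping time to see the future of the walk. Avoiding this loss extends the estimate to $\nu<\frac{2\alpha}3$, at the price of two further standard tools.

The first is Dudley's bound \cite[Theorem~1.3.3]{AT}. For a finite centered Gaussian family $(Y_i)$, one has $\E[\max_iY_i]\le C\int_0^\infty\sqrt{\log N(\eta)}\,\mathrm d\eta$, where $N(\eta)$ is the least number of $L^2(\P)$-balls of radius $\eta$ covering the family.

The second is the elliptic Harnack inequality, which holds under our assumptions, see \cite[(3.3)]{DPRgeom}. It provides a constant $\zeta\geq1$ such that $\sup_{B(y,s)}h\le C\inf_{B(y,s)}h$ whenever $s\ge1$ and $h\ge0$ is harmonic in $B(y,\zeta s)$. It follows in the usual way that, for $h$ of any sign harmonic in $B(y,\zeta s)$, the oscillation on $B(y,s)$ is at most $1-c$ times the oscillation on $B(y,(\zeta+C_1)s)$. By iteration, there is $\gamma>0$ such that
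\begin{equation}\label{eq:holder}
|h(y)-h(y')|\le C\big(\dd(y,y')/s\big)^\gamma\sup_{B(y,s)}|h|
\end{equation}
for all $s\ge1$, $y'\in B(y,s)$ and $h$ harmonic in $B(y,s)$. This remains true if $\gamma$ is decreased.

\begin{lem}\label{L:Gamma2}
If $\nu<\frac{2\alpha}3$, then $\E[\Gamma_{x,B}(\varphi)]\le Cr^{\beta-\frac\nu2}$ for $B=B(x,r)$ with $x\in G$ and $r\ge C_1$.
\end{lem}

\begin{proof}
Define
\[
\Phi(y)=\sum_{z\in B}g(y,z)\lambda_z\varphi_z=E_y\Big[\sum_{n\ge0}\varphi_{Z_n}1\{Z_n\in B\}\Big].
\]
For a stopping time $\tau\le T_B$, the strong Markov property of the walk gives $E_x[\sum_{n<\tau}\varphi_{Z_n}]=\Phi(x)-E_x[\Phi(Z_\tau)]$, and $Z_\tau\in B(x,2r)$. Since $\Phi$ is a centered Gaussian field,
\begin{equation}\label{eq:pot}
\E\big[\Gamma_{x,B}(\varphi)\big]\le\E\Big[\max_{y\in B(x,2r)}\Phi(y)\Big].
\end{equation}
To bound the increments of $\Phi$, choose $\gamma$ in \eqref{eq:holder} with $3(\nu+\gamma)<2\alpha$, and put $k(y,z)=\dd(y,z)^{-\nu-\gamma}$. For all $y,y',z\in G$,
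\begin{equation}\label{eq:gholder}
|g(y,z)-g(y',z)|\le C\,\dd(y,y')^\gamma\big(k(y,z)+k(y',z)\big).
\end{equation}
Indeed, if $d(y,z)\ge2\dd(y,y')$, this is \eqref{eq:holder} with $h=g(\cdot,z)$ and $s=d(y,z)/2$. Otherwise $\dd(y,z)$ and $\dd(y',z)$ are at most $3\dd(y,y')$, and \eqref{eq:gholder} follows from \eqref{eq:basic}.

Next, the inequality of arithmetic and geometric means gives $a_1a_2a_3\le\frac13\sum_{i<j}(a_ia_j)^{3/2}$ for $a_i\ge0$. Combined with \eqref{eq:sum}, it shows that for $w,w'\in B(x,2r)$,
\[
\sum_{z,z'\in B}k(w,z)k(z,z')k(z',w')\le\Big(\max_{y\in B(x,2r)}\sum_{z\in B}k(y,z)^{\frac32}\Big)^2\le Cr^{2\alpha-3\nu-3\gamma}.
\]
Expand the variance of $\Phi(y)-\Phi(y')$, and use \eqref{eq:gholder} and the bound $g(z,z')\le Cr^\gamma k(z,z')$ for $z,z'\in B$. We obtain
\[
\E\big[(\Phi(y)-\Phi(y'))^2\big]\le C\big(\dd(y,y')/r\big)^{2\gamma}\,r^{2\beta-\nu},\quad y,y'\in B(x,2r).
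\]
Let $\varepsilon\in(0,2]$. By \eqref{V}, the ball $B(x,2r)$ is covered by $C\varepsilon^{-\alpha}$ balls of radius $\varepsilon r$ if $\varepsilon r\ge2$, and it has at most $C\varepsilon^{-\alpha}$ points otherwise. Thus the family $(\Phi(y))_{y\in B(x,2r)}$ satisfies $N(C\varepsilon^\gamma r^{\beta-\nu/2})\le C\varepsilon^{-\alpha}$, and a single ball suffices when $\varepsilon=2$. By Dudley's bound, the right-hand side of \eqref{eq:pot} is at most $Cr^{\beta-\nu/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ext}]
The proof of Theorem~\ref{T:main} uses the assumption $\nu\le\frac\alpha2$ only through Lemma~\ref{L:Gamma}. With Lemma~\ref{L:Gamma2} in its place, the same argument gives \eqref{eq:rec}, and hence \eqref{eq:main}, without the logarithm.
\end{proof}

\end{document}
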